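\documentclass[amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Embedded soliton solutions: None or infinitely many}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the full model of second-harmonic generation with opposing dispersions and defocusing Kerr terms, without trial functions or truncation. We prove that a given medium supports either no embedded soliton or infinitely many, with unbounded energies. We decide between these cases for every non-positive mismatch, and find the optimal dispersion-independent bound for positive mismatch. For an open set of media we also prove that there is an embedded soliton with a single hump in each harmonic.
\end{abstract}
\maketitle

\section{Introduction}
A solitary wave whose wave number lies in the linear spectrum normally carries an oscillating tail. Yang, Malomed and Kaup \cite{YMK} found that in media with quadratic and cubic nonlinearities the tail can vanish at special wave numbers, and called the resulting pulses embedded solitons (ES). We take the equations for the fundamental harmonic (FH) $u$ and the second harmonic (SH) $v$ in the form used by Pal, Ali and Talukdar \cite{PAT},
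\begin{gather}
iu_z+\tfrac12u_{tt}+u^*v+\gamma_1|u|^2u+4\gamma_2|v|^2u=0,\label{u}\\
iv_z-\tfrac12\delta v_{tt}+qv+\tfrac12u^2+2\gamma_2(|v|^2+2|u|^2)v=0.\label{v}
\end{gather}
The mismatch $q$ is any real number. The dispersions are opposing and the nonlinearities compete:
\[
\delta>0,\qquad a=-\gamma_1>0,\qquad b=-\gamma_2>0 .
\]
In Refs.~\cite{KM,CMYK} the last coefficient in (\ref{u}) is $2\gamma_1$, so the two versions agree when $\gamma_1=2\gamma_2$. Putting $u=e^{ikz}U(t)$ and $v=e^{2ikz}V(t)$ with real $U,V$, and writing $\mu=4k-2q$, we get
\begin{gather}
\ddot U=2U(k-V+aU^2+4bV^2),\label{U}\\
\delta\ddot V=U^2(1-8bV)-\mu V-4bV^3.\label{V}
\end{gather}
An ES is a nonzero solution that tends to zero as $t\to\pm\infty$ and has
\begin{equation}
k>k_0=\max\{0,q/2\}.
\end{equation}
Its energy is $E=\int(U^2+2V^2)\,dt$.

Most of what is known about these solutions is numerical or approximate. The truncated model, which omits the last terms of (\ref{U}) and (\ref{V}), has an explicit ES, while those of the full model were located numerically \cite{YMK,CMYK}. Kaup and Malomed \cite{KM} derived a variational criterion for their wave number. Pal, Ali and Talukdar \cite{PAT} fitted ${\rm sech}$ and ${\rm sech}^2$ profiles in the medium
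\begin{equation}
\gamma_1=-0.05,\qquad\gamma_2=-0.025,\qquad\delta=1,\qquad q=1,\label{ex}
\end{equation}
and found that truncation raises the energy. A fit of this kind does not show that an ES exists. Closed-form solutions have been given under constraints on the coefficients (see e.g.\ \cite{Son}), and Yagasaki and Wagenknecht \cite{YW} detected ES by a Melnikov method, which needs a nearby system with a known homoclinic orbit.

Infinite sequences of ES have been obtained in two kinds of situation. The first is the generic unfolding of an orbit that is assumed to exist, such as a homoclinic loop \cite{MHO} or a connection to a periodic orbit \cite{LT}. The second is a singular limit. Such sequences were predicted asymptotically in Refs.~\cite{MWCP,AMP}, and Baldom\'a, Guardia and Pelinovsky \cite{BGP} proved the prediction of Ref.~\cite{AMP} for the modified Kawahara equation.

Our aim is a global existence theory for (\ref{U}) and (\ref{V}). The first result needs neither a small parameter nor a genericity assumption, and we know of no earlier result of this kind for the model.

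\begin{theorem}\label{t1}
Fix $a,b,\delta>0$ and $q$. Either there is no ES for any $k$, or there is a bounded sequence $k_1<k_2<\cdots$ such that each $k_n$ carries an even ES with $U>0$. In the latter case the sequence can be chosen so that $\max U$ stays bounded and $E\to\infty$.
\end{theorem}

The second result says when each case occurs. Let
\begin{equation}
q_-=-\frac1{2a},\qquad q_+=\frac1{8b+2\sqrt{2ab}} .
\end{equation}

\begin{theorem}\label{t2}
There is no ES unless $q_-<q<q_+$. There are infinitely many in each of the following cases:

(i) $\delta>0$ is arbitrary and $q_-<q<q_1$, for some $q_1=q_1(a,b,\delta)>0$;

(ii) $q\in(q_-,q_+)$ is arbitrary and $\delta$ is sufficiently small;

(iii) the parameters are those in (\ref{ex}).
\end{theorem}

For $q\le0$, therefore, ES exist if and only if $2\gamma_1q<1$. By (ii), the window $(q_-,q_+)$ cannot be reduced to a smaller set independent of $\delta$. The third result concerns the shape that the variational method takes for granted.

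\begin{theorem}\label{t3}
Let $a\ge8b$ and $\delta\ge5/2$. For all sufficiently small $q>0$ there is an even ES whose components are both positive and strictly decreasing for $t>0$.
\end{theorem}

In Section II we follow the orbit that leaves the origin and show that, if its FH component falls back at one wave number, then an ES exists at a larger one. In Section III we deduce the three theorems and compare the full and truncated models.

\section{Shooting formulation of (\ref{U}) and (\ref{V})}
\subsection{Hamiltonian representation}
The stationary equations read $\ddot U=F_U$ and $\delta\ddot V=-F_V$, where
\begin{equation}
2F=U^2(2k-2V+aU^2+8bV^2)+\mu V^2+2bV^4 .
\end{equation}
We allow all $k>0$ with $\mu\ge0$, so the band edge $k=q/2$ is included when $q>0$. A solution that vanishes at $-\infty$ obeys
\begin{equation}
\dot U^2-\delta\dot V^2=2F(U,V).\label{H}
\end{equation}
Hence $U$ is strictly monotone wherever $F>0$. This use of an indefinite kinetic energy goes back to Hofer and Toland \cite{HT}. We combine it with two convexity properties of $F$.

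First, $F_{VV}=\mu+8bU^2+12bV^2>0$ for $U\ne0$. So $F(U,\cdot)$ has a unique minimum point $V_0(U)$, which satisfies $0<V_0<1/(8b)$ and $4bV_0^3\le U^2$. With $f(U)=F(U,V_0(U))$ we have
\begin{equation}
\dot U^2\ge2f(U),\qquad {\rm sign}\,\ddot V={\rm sign}\,(V_0(U)-V).\label{sg}
\end{equation}

Second, put $s=U^2>0$ and
\begin{equation}
\Phi(s,V)=\frac{2F}{s}=2k-2V+as+8bV^2+\frac{\mu V^2+2bV^4}{s}.\label{Phi}
\end{equation}
Every term is convex in $(s,V)$, and $V^4/s$ has a positive definite Hessian for $V\neq0$. Therefore $\phi(s)=\min_V\Phi=2f/s$ satisfies $\phi''>0$. Also $\phi(0+)=2k$, $\phi(\infty)=\infty$, and $\phi$ increases strictly with $k$ at fixed $q$.

To find the sign of $\min\phi$ we minimize over $s$ first:
\begin{equation}
\inf_s\Phi=2k-2V+8bV^2+2|V|\sqrt{a(\mu+2bV^2)}\ \ge\ 2k-2V+\frac{V^2}{q_+}.\label{min}
\end{equation}
Let $k>k_0$. If $q\le q_-$, then $a\mu>1$ and the middle expression is positive. If $q\ge q_+$, the right side is at least $2k-q_+>0$. In both cases $|U|$ cannot have a positive maximum, and $U\equiv0$ forces $V\equiv0$ by (\ref{H}). This proves the first assertion of Theorem \ref{t2}.

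From now on $q_-<q<q_+$. At $k=k_0$ the middle expression in (\ref{min}) takes negative values: choose a small $V>0$ if $q\le0$, and $V=q_+$ if $q>0$. It is positive for large $k$. There is thus a critical wave number $k_c>k_0$ with the following properties.
\begin{itemize}
\item For $k<k_c$, $f$ has exactly two positive zeros $U_1<U_2$. Both are simple, $f<0$ between them, and $f>0$ for all other $U>0$. As $k$ grows, $U_1$ increases and $U_2$ decreases.
\item At $k=k_c$ the zeros merge at a value $U_c$. The point $P=(U_c,V_0(U_c))$ is then a nondegenerate minimum of $F$, with $F(P)=0$.
\item For $k>k_c$, $f(U)>0$ for all $U>0$, and there is no ES.
\end{itemize}

\subsection{Returning and escaping orbits}
The eigenvalues at the origin are $\pm\kappa$, with $\kappa=\sqrt{2k}$, and $\pm i\sqrt{\mu/\delta}$. By the strong unstable manifold theorem there is only one nonzero solution that decays exponentially at $-\infty$, up to translation and the sign of $U$. Near $-\infty$ it is a convergent series in $e^{\kappa t}$,
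\begin{equation}
U=e^{\kappa t}+\cdots,\qquad V=\frac{e^{2\kappa t}}{\mu+8\delta k}+\cdots,\label{tail}
\end{equation}
and it depends analytically on the parameters. We call it \emph{the orbit}.

Every ES is the orbit, up to these symmetries. Indeed, $\ddot U=(2k+o(1))U$ makes $U$ and $\dot U$ decay exponentially, and (\ref{H}) then does the same for $V$ and $\dot V$.

The orbit cannot blow up while $U$ is bounded. To see this, note that $Q=\delta\dot V^2+\mu V^2+2bV^4$ satisfies $\dot Q=2U^2(1-8bV)\dot V\le C(1+Q)$.

We say that the orbit \emph{comes to rest} if $\dot U(T)=\dot V(T)=0$ for some $T$, with $U>0$ on $(-\infty,T]$. It is then symmetric about $T$, so for $k>k_0$ it gives an even ES with $U>0$.

We call a wave number $k\le k_c$
\begin{itemize}
\item \emph{returning} if, for some $t$, $U>0$ on $(-\infty,t]$, $U(t)<U_1$ and $\dot U(t)<0$;
\item \emph{escaping} if, for some $t$, $U>0$ on $(-\infty,t]$ and $U(t)>U_2$;
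\item \emph{trapped} otherwise.
\end{itemize}
This is a global version of Conley's distinction between non-transit and transit orbits \cite{Con}. The first two properties survive small changes of the parameters. By (\ref{sg}), a returning $U$ keeps decreasing as long as it is positive, and an escaping $U$ keeps increasing. The classes are therefore disjoint.

For $k<k_c$, (\ref{sg}) shows that $U$ reaches the simple zero $U_1$ at a finite first time $t_{\rm in}$. A trapped orbit has $U_1\le U\le U_2$ for all $t\ge t_{\rm in}$. For $k=k_c$, (\ref{H}) allows $\dot U=0$ with $U>0$ only at the equilibrium $P$. In that case $\dot U>0$ always, and a trapped orbit has $U\to U_c$. It follows that \emph{the wave number of every ES is returning, and every returning wave number is less than $k_c$.}

\begin{lemma}\label{l1}
If $k<k_c$ is trapped, then $\dot V$ has arbitrarily large zeros.
\end{lemma}
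\emph{Proof.} Otherwise $V$ is eventually monotone. Since $U$ is bounded, $V\to\pm\infty$ would give $\ddot V\to\mp\infty$, which is impossible. So $V$ has a finite limit. Then $\ddot V$ is bounded, which gives $\dot V\to0$. By (\ref{H}) $\dot U$ is bounded, so $\dddot V$ is bounded and $\ddot V\to0$.

Equation (\ref{V}) now shows that $\lim V\ne1/(8b)$ and that $U$ converges. Then $\ddot U$ converges too, so $\ddot U\to0$ and $\dot U\to0$. At the limit point $F=F_U=F_V=0$. This makes it a double positive zero of $f$, contrary to $k<k_c$. $\Box$

\subsection{Rotation of the second harmonic field}
Counting the zeros of $\dot V$ along the whole orbit would not give a continuous shooting function, because zeros could appear in pairs. The next proof rests on the fact that (\ref{H}) forbids this in the strip $U_1<U<U_2$.

\begin{lemma}\label{l2}
Let $k'<k''<k_c$, with $k'$ returning and $k''$ escaping. Then the orbit comes to rest for some $k\in[k',k'']$.
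\end{lemma}
\emph{Proof.} Suppose that it does not. Let $t_{\rm out}\le\infty$ be the first time after $t_{\rm in}$ at which $U$ equals $U_1$ or $U_2$. On these two lines $F\ge0$, so $\dot U=0$ would imply $\dot V=0$. Hence $\dot U\ne0$ at $t_{\rm in}$, and at $t_{\rm out}$ when it is finite. In particular $t_{\rm in}$ is continuous in $k$.

For $t_{\rm in}\le t\le t_{\rm out}$ write
\begin{equation}
V_0(U)-V=\rho\cos\theta,\qquad\dot V=\rho\sin\theta,\qquad\rho\ge0 .
\end{equation}
If $\rho=0$, then (\ref{H}) gives $\dot U^2=2f(U)\le0$, and the orbit comes to rest. So $\rho>0$. We can therefore choose $\theta$ continuously in $(k,t)$, first along $t=t_{\rm in}(k)$ and then along each orbit.

Where $\sin\theta=0$ we have $\ddot V=(V_0-V)\dot\theta$, and (\ref{sg}) gives $\dot\theta>0$. Each multiple of $\pi$ is thus met at most once, and is crossed upwards and transversally. By Lemma \ref{l1}, $\theta\to\infty$ if $t_{\rm out}=\infty$.

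Choose an integer $j$ so that $j\pi$ exceeds $\theta(k,t_{\rm in})$ for all $k\in[k',k'']$. Let it also exceed $\theta$ on the two finite intervals $[t_{\rm in},t_{\rm out}]$ belonging to $k'$ and $k''$. Let $T(k)$ be the first time at which $t=t_{\rm out}$ or $\theta=j\pi$. This time is finite for every $k$. It is continuous in $k$, because both stopping conditions are met transversally, including when they occur together.

The continuous function $k\mapsto\dot U(T(k))$ is negative at $k'$ and positive at $k''$, so it has a zero. At that zero $T\ne t_{\rm out}$. Hence $\theta=j\pi$ and $\dot V(T)=0$, so the orbit comes to rest after all. $\Box$

\subsection{The critical wave number}
If $k_c$ is escaping, so are slightly smaller wave numbers, and these can serve as $k''$. It remains to treat a trapped $k_c$. The orbit is then a front that joins the origin to $P$.

\begin{lemma}\label{l3}
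If $k_c$ is trapped, the orbit comes to rest for values $k<k_c$ arbitrarily close to $k_c$.
\end{lemma}
\emph{Proof.} At $k_c$ we have $\dot U\ge\sqrt{2f(U)}$ and $\sqrt\delta\,|\dot V|\le\dot U$. The first inequality gives $U\to U_c$ exponentially, and the second gives exponential convergence of $V$. The equations of motion and (\ref{H}) show that the limit is $P$ and that the velocities also decay exponentially. So the orbit lies on the strong stable manifold of $P$.

\emph{Local coordinates.} Put $\epsilon=k_c-k$. The minimum $P$ continues analytically to a minimum $P_k$ of $F$. Since $\partial_kF>0$, we have $2F(P_k)=-c\epsilon+O(\epsilon^2)$ with $c>0$. Diagonalize the Hessian of $F$ together with the kinetic form. This gives affine coordinates $(x,y)$, centred at $P_k$ and analytic in $k$, in which
\begin{gather}
\ddot x=\lambda^2x+N_1(x,y),\qquad\ddot y=-\omega^2y+N_2(x,y),\label{xy}\\
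\dot x^2-\dot y^2=2F(P_k)+\lambda^2x^2+\omega^2y^2+O(|x|^3+|y|^3).\label{Hxy}
\end{gather}
Here $\lambda,\omega>0$, and the polynomials $N_{1,2}$ have no constant or linear terms.

\emph{An invariant surface.} We use Lyapunov's classical construction \cite{SM}. We give the argument because we need the symmetry of the surface and its analyticity in $k$. Seek solutions
\[
x=\xi+\eta+X(\xi,\eta),\quad y=Y(\xi,\eta),\quad\dot\xi=\nu\xi,\quad\dot\eta=-\nu\eta,\quad\nu^2=\lambda^2+n(\xi\eta),
\]
with $n(0)=0$. With $D=\xi\partial_\xi-\eta\partial_\eta$, equations (\ref{xy}) become
\begin{equation}
\lambda^2(D^2-1)X+(\xi+\eta)n=N_1-nD^2X,\qquad(\lambda^2D^2+\omega^2)Y=N_2-nD^2Y.\label{Ly}
\end{equation}
Let $\mathcal B$ be the Banach algebra of power series that are symmetric in $(\xi,\eta)$, start at degree two or higher, and have absolutely summable coefficients. We require $n,X,Y,D^2X,D^2Y\in\mathcal B$, and that $X$ contain no monomial $\xi^l\eta^m$ with $|l-m|=1$.

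The operator $D^2$ multiplies $\xi^l\eta^m$ by $(l-m)^2$. The left sides of (\ref{Ly}) therefore define an isomorphism from the space of triples $(X,n,Y)$ onto $\mathcal B^2$, with $(\xi+\eta)n$ supplying the excluded monomials. Scaling $(x,y)$ by a small factor $\sigma$ makes $N_{1,2}=O(\sigma)$. The analytic implicit function theorem then solves (\ref{Ly}), analytically in $k$.

Since $\dot x=\lambda(\xi-\eta)+\cdots$, we may use $(x,\dot x)$ as coordinates on the resulting invariant surface. It takes the form $y=h(x,\dot x)$, $\dot y=g(x,\dot x)$, with $h,g=O(x^2+\dot x^2)$. The symmetry in $(\xi,\eta)$ makes $g$ odd in $\dot x$. Define
\[
\zeta=\omega(y-h)-i(\dot y-g).
\]
As a function on phase space, $\dot\zeta-i\omega\zeta$ has no linear part and vanishes where $\zeta=0$. In the ball of small radius $r$ about the equilibrium, therefore,
\begin{equation}
|\dot\zeta-i\omega\zeta|\le Cr|\zeta| ,\label{z}
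\end{equation}
with $C$ independent of $r$ and $\epsilon$.

\emph{Passage near $P_k$.} Fix a small $r$ and then a large time $t_0$. For $\epsilon=0$ and $t\ge t_0$ the orbit lies on the stable curve $\xi=0$, so $\zeta=0$ and $x\dot x<0$. Thus $\zeta(t_0)$ is an analytic function of $\epsilon$ that vanishes at $\epsilon=0$.

For small $\epsilon>0$, let $[t_0,T)$ be the maximal interval on which the orbit stays in the ball, $|\zeta|<\epsilon^{3/4}$ and $x\dot x<0$. On this interval (\ref{Hxy}) gives
\[
\dot x^2-\lambda^2x^2=-c\epsilon+O(\epsilon^{3/2})+O(r)(x^2+\dot x^2).
\]
It follows that $|\dot x|\le2\lambda|x|$ and $x^2\ge c'\epsilon$ for some $c'>0$. Then $|y|,|\dot y|\le|x|$, and (\ref{xy}) gives $\ddot x/x\ge\lambda^2/4$. Since $|x|$ is decreasing, comparison backwards in time yields
\[
|x(t_0)|\ge|x(t)|\cosh\tfrac12\lambda(t-t_0).
\]
Hence $T-t_0\le\lambda^{-1}\ln(1/\epsilon)+O(1)$. By (\ref{z}), $|\zeta|=O(\epsilon^{1-Cr/\lambda})$, which is $o(\epsilon^{3/4})$ for small $r$. All four coordinates are bounded by a fixed multiple of $|x(t_0)|$, so for large $t_0$ the orbit stays well inside the ball. The interval can therefore end only with $\dot x(T)=0$.

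Since $\ddot x(T)\neq0$, the time $T$ is continuous in $\epsilon>0$. Continuous dependence on $k$ gives $T\to\infty$ as $\epsilon\to0$.

\emph{Conclusion.} At time $T$ we have $g=0$, so $\dot y(T)=-{\rm Im}\,\zeta(T)$. If $\zeta(t_0)$ vanishes identically in $\epsilon$, the orbit comes to rest for all small $\epsilon>0$. Otherwise, by analyticity, $\zeta(t_0)\neq0$ for small $\epsilon>0$ and its argument has a limit as $\epsilon\to0$. By (\ref{z}),
\[
\arg\zeta(T)\ge\arg\zeta(t_0)+\tfrac12\omega(T-t_0)\to\infty .
\]
The left side is continuous in $\epsilon$, so it passes through infinitely many multiples of $\pi$. At each of them $\dot x(T)=\dot y(T)=0$. $\Box$

We can now state the conclusion of this section.

\begin{lemma}\label{l4}
If $k'$ is returning, some $k\in(k',k_c)$ carries an even ES with $U>0$.
\end{lemma}
\emph{Proof.} Replace $k'$ by a slightly larger returning value. Apply Lemma \ref{l2} if $k_c$ is escaping, and Lemma \ref{l3} if it is trapped. $\Box$

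\section{Soliton solutions}
\subsection{The infinite sequence}
Suppose that some wave number is returning, as is the case whenever an ES exists. Let $K$ be the set of wave numbers that carry an even ES with $U>0$. Its elements are returning, so by Lemma \ref{l4} it is nonempty and has no largest element. Choose $k_n\in K$ increasing to $k_\infty=\sup K\le k_c$.

By Lemma \ref{l4}, $k_\infty$ is not returning. It is not escaping either, because the $k_n$ would then be escaping for large $n$. So it is trapped, and its orbit has $\int U^2dt=\infty$. The orbits (\ref{tail}) at $k_n$ converge pointwise to that orbit, and Fatou's lemma gives $E\to\infty$. Finally $\max U\le U_2(k_n)\le U_2(k_1)$. This proves Theorem \ref{t1}.

Every critical value of $U$ lies in $[U_1,U_2]$. These solitons are thus single broad pulses, with $U\ge U_1(k_1)$ throughout a core whose length tends to infinity. They differ in this respect from the bound states of well separated pulses in Refs.~\cite{MHO,CMYK}.

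\subsection{The range of the mismatch}
For each case of Theorem \ref{t2} it now suffices to find one returning wave number. We treat (i) and (ii) here, and (iii) in Section III\,D.

Measure $U$, $V$ and $t$ in the units $\sqrt{k\mu}$, $k$ and $1/\sqrt k$. Keeping the same letters, we obtain
\begin{gather}
\ddot U=F_U,\qquad\beta\ddot V=-F_V,\qquad\beta=\delta k/\mu,\label{sc}\\
2F=U^2(2-2V+a\mu U^2+8bkV^2)+V^2+2bk^2V^4/\mu .\nonumber
\end{gather}
We first treat two limits in which $\beta\to0$. One is $\delta\to0$ at fixed $k\in(k_0,k_c)$, where $F$ does not change. The other is $k\to0$ at fixed $\delta$ and $q\in(q_-,0)$, where $2f\to2U^2-(1-2a|q|)U^4$. In both, the limiting $f$ has a simple first positive zero $U_1$. The equation $\ddot U=f'(U)$ then has a pulse $\bar U$ that rises to $U_1$ and falls back. We show that $U$ converges to $\bar U$.

Fix a small $d>0$ such that $2f\ge U^2$ on $[0,d]$, uniformly near the limit. Shift time so that $U$ and $\bar U$ first reach $d$ at $t=0$. By (\ref{sg}), $U\le de^t$ for $t\le0$. Fix a time $t_1$ after the maximum of $\bar U$, and put
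\[
w=V-V_0(U),\qquad W(U,w)=F(U,V_0(U)+w)-f(U),\qquad H=\beta\dot w^2+2W .
\]
Here $W\ge w^2/2$, because $F_{VV}\ge1$. The functions $V_0$ and $W$ are smooth and even in $U$.

Consider times $t\le t_1$ up to which $|w|\le1$ and $|U|\le U_1+1$. There $|\ddot U|\le C|U|$, and hence $|U|+|\dot U|\le Ce^t$, with constants uniform near the limit. Also $|W_U|\le C|U|w^2$ and $|d^2V_0(U)/dt^2|\le Ce^{2t}$. Consequently
\[
\dot H=2W_U\dot U-2\beta\dot w\,\frac{d^2V_0(U)}{dt^2}\le Ce^{2t}(H+\beta).
\]
As $H(-\infty)=0$, Gronwall's inequality gives $H=O(\beta)$. It follows that
\[
w=O(\sqrt\beta),\qquad\dot U(0)^2=2f(d)+O(\beta),\qquad\ddot U=f'(U)+O(\sqrt\beta).
\]
By continuous dependence the two assumed bounds hold with room to spare up to $t_1$, and $U\to\bar U$ in $C^1[0,t_1]$. So the wave number is returning near either limit. This proves (ii), and also (i) for $q<0$.

For $q=0$ we have $\beta=\delta/4$, and as $k\to0$ the system (\ref{sc}) tends regularly to
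\[
\ddot U=2U(1-V),\qquad\beta\ddot V=U^2-V .
\]
Here $U_1=\sqrt2$. Suppose that $U\ge\sqrt2$ from $t_{\rm in}$ onwards. Then
\[
\frac{d^2}{dt^2}(2\beta V-\ln U)=2U^2-2+\frac{\dot U^2}{U^2}\ge2 .
\]
So $V$ is bounded below on bounded time intervals. On these intervals $\ddot U\le CU$, which rules out blow-up. The same inequality then gives $V\to+\infty$, and the equation for $U$ forces $U$ to vanish, a contradiction.

The limiting orbit is therefore returning, and so is some small $k>0$ at $q=0$. This $k$ stays returning for all $q$ near zero, which completes the proof of (i).

\subsection{Single-humped solitons}
We return to the original units and prove Theorem \ref{t3}. Since $a\ge8b$, we have $1/q_+\ge16b$. By (\ref{min}), $V<1/(8b)$ wherever $U>0$ and $F\le0$.

Let $A$ be the set of $k\ge q/2$ for which $\dot U$ has a first zero $T$ and $\dot V>0$ on $(-\infty,T]$. At such a $T$ we have $F<0$, so $k<k_c$, $U<U_2$ and $V<1/(8b)$. If $\ddot U(T)=0$, then $\dddot U(T)=-2U(1-8bV)\dot V<0$, and $\dot U$ would be negative just before $T$. The zero is therefore simple, and $A$ is relatively open.

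At $k=q/2$, measure $U$ and $V$ in the unit $k$, and $t$ in the unit $1/\sqrt k$. As $q\to0$ the equations tend regularly to $\ddot U=2U(1-V)$, $\delta\ddot V=U^2$. For this system $\dot V$ is positive and increasing. If $\dot U$ stayed positive, the orbit would be global with $V\to\infty$, which would force $U$ to vanish. So $\dot U$ has a first zero, and it is simple by the argument just given. Hence $q/2\in A$ for small $q>0$.

Let $k_*$ be the supremum of the $k$ with $[q/2,k]\subset A$. Then $q/2<k_*\le k_c$ and $k_*\notin A$. Take $k=k_*$, and let $(-\infty,T)$ be the maximal interval on which $\dot U>0$. By continuity from $A$, on this interval
\[
\dot V\ge0,\qquad0\le V\le1/(8b),\qquad U\le U_2 .
\]
We claim that $T<\infty$ and that $\dot V>0$ for $t<T$. Since $k_*\notin A$, this gives $\dot U(T)=\dot V(T)=0$ and proves the theorem.

The claim could fail in two ways. If $\dot V$ has a first zero $S<T$, then $\ddot V(S)=0$. At that time $V=V_0(U)$ and $2f(U)=\dot U^2>0$, so $U<U_1$. If there is no such zero and $T=\infty$, put $S=\infty$. The bounded monotone orbit then tends to an equilibrium with $F=0$, so $k_*=k_c$ and the limit is $P$. In both cases $\dot U^2>\delta\dot V^2>0$ for $t<S$, and the point $(s,V)$ reached at $S$ satisfies
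\begin{equation}
\Phi_V=0,\qquad\Phi\ge0,\qquad\Phi_s\le0 .\label{end}
\end{equation}

For $t<S$ put $I=\int_{-\infty}^t(2V-8bV^2)\,d(U^2)\ge0$. Equations (\ref{U}) and (\ref{H}) give
\[
\dot U^2+I=2kU^2+aU^4,\qquad\delta\dot V^2+I\le2U^2V .
\]
Adding $I$ to both terms of a ratio greater than one cannot increase it. Hence $\dot U^2/(\delta\dot V^2)\ge k/V$, that is, $dU/dV\ge\sqrt{\delta k/V}$. Integration gives $s\ge4\delta kV$.

We now evaluate at $S$. By (\ref{end}),
\[
0\le\Phi-s\Phi_s-V\Phi_V=2k-8bV^2-4bV^4/s,
\]
so $4bV^2\le k$. The condition $\Phi_V=0$ reads $s(1-8bV)=V(\mu+4bV^2)$. Together with $s\ge4\delta kV$ and $\mu<4k$, it gives
\begin{equation}
4\delta(1-8bV)<5 .\label{five}
\end{equation}
The condition $\Phi_s\le0$ reads $as^2\le V^2(\mu+2bV^2)$. Eliminating $s$, we find
\[
(1-8bV)^2\ge\frac{a(\mu+4bV^2)^2}{\mu+2bV^2}\ge8abV^2\ge(8bV)^2 .
\]
Thus $1-8bV\ge1/2$, and (\ref{five}) contradicts $\delta\ge5/2$. This proves Theorem \ref{t3}.

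\subsection{Comparison with the truncated model}
Consider the medium (\ref{ex}), for which $a=1/20$, $b=1/40$ and $q_+=10/3$. At the band edge $k=1/2$ the equations are
\[
\ddot U=U\left(1-2V+\tfrac1{10}U^2+\tfrac15V^2\right),\qquad\ddot V=U^2\left(1-\tfrac15V\right)-\tfrac1{10}V^3 .
\]
Looking for an orbit on a conic, as in Rajaraman's trial orbit method \cite{Raj}, we find the exact solution
\begin{equation}
U=-\frac{8\sqrt5\,\sinh t}{5+4\sinh^2t},\qquad V=\frac{20}{5+4\sinh^2t}.\label{exact}
\end{equation}
To check it, note that $U^2=V(4-V)$ and $\dot V^2=V^2(4-V)(1-V/20)$. Both sides of the first equation then equal $U(1-8V/5+V^2/10)$. Both sides of the second equal $4V-9V^2/5+V^3/10$.

In (\ref{exact}), $U$ is positive for $t<0$ and crosses zero downwards at $t=0$. So $k=1/2$ is returning, which proves (iii) and completes Theorem \ref{t2}.

At $k=1.1$ and $V>0$, the middle expression in (\ref{min}) is at least $2V(2\sqrt{0.11}+\sqrt{0.12}-1)>0$. It is also positive for $V\le0$. Hence $k_c<1.1$. The medium (\ref{ex}) thus supports infinitely many ES, and all of them have $0.5<k<1.1$.

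The explicit ES of the truncated model \cite{YMK,KM} has, in this medium,
\[
k=\tfrac76,\qquad U=\sqrt{70}\,{\rm sech}\,\kappa t,\qquad V=\tfrac{35}6\,{\rm sech}^2\kappa t .
\]
At this wave number the full model has no ES of any shape. Moreover, all but finitely many of the solitons in Theorem \ref{t1} have more energy than this one. The gain of energy under truncation, found in Ref.~\cite{PAT} for trial functions at a common $k$, is therefore not a general property of the exact ES of the two models.

We have not determined the exact set of positive mismatches that admit ES at a given $\delta$, or whether one of the ES of the medium (\ref{ex}) is single-humped. The stability of the solutions and the ordinary solitons with $0<k<q/2$ are not treated here.

\end{document}
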